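\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hd}{\mathsf{H}}
\newcommand{\cyl}{\mathcal{IC}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Nilpotent bordism and the $Y_3$--equivalence]
{Nilpotent bordism and the $Y_3$--equivalence of complex spin three--manifolds}
\author{Claude}
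\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $Y_3$--equivalence relation of Goussarov and Habiro among all closed oriented three--manifolds, whether plain, spin or complex spin. Two invariants have to be added to the linking quadratic functions and the Rochlin function. One is the Casson--Walker--Lescop invariant. The other is the fundamental class, taken in a quotient of the third homology group of the two--step nilpotent quotient of the fundamental group. A characterization of the $J_3$--equivalence follows.
\end{abstract}
\maketitle

The Goussarov--Habiro theory of finite type invariants \cite{Go,Ha,GGP} comes with a sequence of finer and finer equivalence relations among $3$--manifolds. The $k$--th one, called \emph{$Y_k$--equivalence}, is generated by surgeries along connected graph claspers with $k$ nodes, and it preserves the invariants of degree less than $k$. These surgeries transport spin structures and \spinc--structures. In the latter setting, the relation is called \emph{$Y_k^c$--equivalence}. Refining a result of Matveev \cite{Mat}, Deloup and Massuyeau \cite{DM} proved that the $Y_1^c$--class of a closed \spinc--manifold $(M,\sigma)$ is described by its linking quadratic function
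$$
\phi_{M,\sigma}: H_2(M;\Q/\Z)\longrightarrow \Q/\Z .
$$

In this paper, we solve the same problem for $k=3$, with no assumption on the homology of the manifolds.\\

The case $k=2$ was settled by Massuyeau \cite{Ma2}. It involves the cohomology rings, the Rochlin function $R_M:\mathrm{Spin}(M)\to\Z_{16}$, and the linking quadratic functions $q_{M,s}:\Tors H_1(M)\to \Q/\Z$ of the spin structures $s$. The $Y_3$--equivalence was characterized for integral homology spheres by Habiro \cite{Ha}, and for homology cylinders by Massuyeau and Meilhan \cite{MM2}. Recent work in the next degree also deals with homology cylinders: see \cite{FMS} and its references. For closed spin and \spinc--manifolds, the case $k=3$ is asked in the problem list \cite[\S 10.3.2]{Oh}. The survey \cite{Ma3} records it as missing from the literature even for closed manifolds with no additional structure.

We need some notation. The lower central series of a group $\pi$ is written $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$. For a closed connected oriented $3$--manifold $M$, we set
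$$
N(M)=\pi_1(M)/\Gamma_3\pi_1(M).
$$
Let $N$ be a nilpotent group of class at most $2$. Any elements $z,z'\in\Gamma_2N$ and $x\in N$ commute, so they define a map $S^1\times S^1\times S^1\to BN$. Let $T(N)\subset \Omega_3^{\rm Spin}(BN)$ be the subgroup generated by these tori, where the first two circles have the bounding spin structure and the third one has either structure. We put
$$
\overline{\Omega}_3(N)=\Omega_3^{\rm Spin}(BN)/T(N),\qquad
\overline{H}_3(N)=H_3(N)/\big(\text{image of }T(N)\big).
$$
The canonical map $M\to BN(M)$ defines a class $[M]\in\overline H_3(N(M))$ and, for every spin structure $s$, a class $[M,s]\in\overline\Omega_3(N(M))$. An isomorphism $\psi:N(M)\to N(M')$ induces an isomorphism $\psi_1:H_1(M)\to H_1(M')$. The dual of $\psi_1$ for the intersection pairings is denoted by $\psi_1^\sharp:H_2(M';\Q/\Z)\to H_2(M;\Q/\Z)$. Finally, $\lambda(M)\in\Q$ is Lescop's extension \cite{Le1} of the Casson--Walker invariant.

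We start with spin manifolds.

\begin{thmA}\label{th:spin}
For closed connected spin $3$--manifolds $(M,s)$ and $(M',s')$, the three statements below are equivalent.
\begin{enumerate}
\item $(M,s)$ and $(M',s')$ are $Y_3$--equivalent.
\item We have $\lambda(M)=\lambda(M')$ and $R_M(s)=R_{M'}(s')$, and some isomorphism $\psi:N(M)\to N(M')$ satisfies $\psi_*[M,s]=[M',s']$ in $\overline\Omega_3(N(M'))$.
\item We have $\lambda(M)=\lambda(M')$, and some isomorphism $\psi:N(M)\to N(M')$ satisfies
\begin{itemize}
\item[$\centerdot$] $\psi_*[M]=[M']$ in $\overline H_3(N(M'))$,
\item[$\centerdot$] $q_{M,s}=q_{M',s'}\circ\psi_1$ on $\Tors H_1(M)$,
\item[$\centerdot$] $R_{M'}(s'+y)=R_M(s+\psi_1^*y)$ for all $y\in H^1(M';\Z_2)$.
\end{itemize}
\end{enumerate}
Moreover, the isomorphisms $H_1(M)\to H_1(M')$ induced by the $Y_3$--equivalences in $(1)$ are exactly the maps $\psi_1$ arising from $(2)$, and exactly those arising from $(3)$.
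\end{thmA}

\noindent
In particular, two plain manifolds are $Y_3$--equivalent if and only if $(2)$, or $(3)$, holds for some $s$ and $s'$. Our main result is the complex spin version.

\begin{thmA}\label{th:spinc}
For closed connected \spinc--manifolds $(M,\sigma)$ and $(M',\sigma')$ of dimension $3$, the three statements below are equivalent.
\begin{enumerate}
\item $(M,\sigma)$ and $(M',\sigma')$ are $Y_3^c$--equivalent.
\item We have $\lambda(M)=\lambda(M')$, and there are spin structures $s,s'$ and an isomorphism $\psi:N(M)\to N(M')$ such that
$$
\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\psi_1^\sharp,\qquad R_M(s)=R_{M'}(s'),\qquad \psi_*[M,s]=[M',s'].
$$
\item We have $\lambda(M)=\lambda(M')$, and there are spin structures $s,s'$ and an isomorphism $\psi:N(M)\to N(M')$ which satisfy $\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\psi_1^\sharp$ as well as the three conditions listed in Theorem \ref{th:spin}$(3)$.
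\end{enumerate}
\end{thmA}

\noindent
Here $s$ and $s'$ are auxiliary: they are not required to induce $\sigma$ and $\sigma'$.

We point out two consequences. The first one is a case where a single number has to be added to the invariant of \cite{DM}.

\begin{corA}\label{cor:cyclic}
Assume that $H_1(M)$ and $H_1(M')$ are cyclic of odd order. Then $(M,\sigma)$ and $(M',\sigma')$ are $Y_3^c$--equivalent if and only if $\phi_{M,\sigma}$ and $\phi_{M',\sigma'}$ are isomorphic and $\lambda(M)=\lambda(M')$.
\end{corA}

\noindent
The second one concerns the \emph{$J_3$--equivalence}, whose characterization is also listed as missing in \cite{Ma3}. This relation is generated by twisting along embedded surfaces $S$ with one boundary component, by diffeomorphisms acting trivially on $\pi_1(S)/\Gamma_4\pi_1(S)$. The order of an infinite group is taken to be $0$.

\begin{corA}\label{cor:J3}
Two closed connected oriented $3$--manifolds $M$ and $M'$ are $J_3$--equivalent if and only if there are spin structures $s,s'$, an isomorphism $\psi:N(M)\to N(M')$ and an integer $n$ such that
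$$
\psi_*[M,s]=[M',s'],\quad R_{M'}(s')=R_M(s)+8n,\quad \lambda(M')=\lambda(M)+n\,|H_1(M)|.
$$
\end{corA}

Several earlier ideas enter the proofs. Cochran, Gerges and Orr \cite{CGO} used the fundamental class in $H_3(\pi_1/\Gamma_k\pi_1)$ to characterize other surgery relations, and Lemma \ref{lem:bordism} adapts their method. Spin bordism over nilpotent quotients was used by Heap \cite{He} for mapping class groups. We rely on the results of Massuyeau and Meilhan on homology cylinders. The relations of \S\ref{subsec:looped} are versions of Garoufalidis' brane relations \cite{Ga}, from which he deduced vanishing results for diagrams when $b_1(M)>0$. The main new points are the identification of $T(N)$ as the exact indeterminacy of the bordism class, the fact that $\lambda$ detects all that remains of the looped claspers in a closed manifold, and the passage from spin bordism to homology.

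Section \ref{sec:cyl} deals with homology cylinders inserted in a closed manifold. Section \ref{sec:bordism} studies the class $[M,s]$ and compares it with $[M]$. In Section \ref{sec:proofs} we prove the two theorems and their corollaries, and we end with examples and problems.

\section{Homology cylinders in closed three--manifolds}\label{sec:cyl}

After reviewing the known results that we need, we show in this section that looped claspers of degree $2$ are controlled by $\lambda$.

\subsection{Some conventions}

Manifolds are smooth, compact and oriented, and diffeomorphisms preserve orientations. Homology has integer coefficients by default. We write $\Omega_n(G)$ for $\Omega_n^{\rm Spin}(BG)$, and $\eta$ for the class of the nonbounding spin circle. Recall that $2\eta=0$ and that $\Omega_3^{\rm Spin}(\mathrm{pt})=0$.

\subsection{Review of the $Y_k$--equivalence relation}\label{subsec:claspers}

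Our claspers are connected graph claspers, and their degree is their number of nodes. Surgery along a clasper $G\subset M$ of degree $k$ amounts to surgery along $k$ disjoint $Y$--graphs. It identifies the homology, the spin structures and the \spinc--structures of $M$ with those of $M_G$. These identifications preserve the functions $q$ and $\phi$ \cite{Ma1,DM} and, if $k\geq2$, the Rochlin function \cite{Ma2}. For homology and spin structures, they can be read in the exterior of any handlebody containing $G$, so they are compatible with the calculus of claspers \cite[\S 2.2]{Ma2}.

We use three standard facts \cite{Ha,GGP}.
\begin{itemize}
\item[(C1)] Surgery is trivial if some leaf bounds a disk which induces its framing and is disjoint from the rest of the clasper.
\item[(C2)] A clasper of degree $3$ is equivalent to a tree. Such a tree has leaves $K_0,a_1,b_1,a_2,b_2$, with $a_i$ and $b_i$ attached to a common node. It is equivalent to a $Y$--graph with leaves $K_0,K_1,K_2$ where, for $i=1,2$, the leaf $K_i$ bounds a genus one surface, is framed by it, and represents the commutator of $a_i$ and $b_i$.
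\item[(C3)] An invariant of degree at most $2$ is preserved by $Y_3$--equivalence, and its variation is additive on disjoint claspers of degree $2$.
\end{itemize}

\subsection{Homology cylinders in degree two}

Let $\Sigma$ be a connected surface with one boundary component. Set $F=\pi_1(\Sigma)$ and $H=H_1(\Sigma)$, and let $\omega$ be the intersection form on $H$. Homology cylinders over $\Sigma$ form a monoid $\cyl$, and all of them are $Y_1$--equivalent to $\Sigma\times I$. Those which are $Y_2$--equivalent to $\Sigma\times I$ form a submonoid $Y_2\cyl$, and $Y_2\cyl/Y_3$ is an Abelian group. The \emph{closure} of $C\in\cyl$ is $\widehat C=C\cup_\partial-(\Sigma\times I)$.

Let $\mathcal A$ be the Abelian group generated by connected Jacobi diagrams with two trivalent vertices, whose legs are totally ordered and colored by $H$. The relations are AS, IHX, multilinearity, the vanishing of diagrams with a looped edge, and the STU--like relation
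\begin{equation}\label{eq:STU}
D(\cdots x<y\cdots)=D(\cdots y<x\cdots)+\omega(x,y)\,D_{xy}.
\end{equation}
Here $x$ and $y$ color consecutive legs, and $D_{xy}$ is obtained by gluing these legs together. There are three kinds of generators. We draw them in the plane and list their legs in increasing order:
\begin{itemize}
\item[$\centerdot$] the tree $\Hd(x,y,z,w)$, whose legs appear in this cyclic order, with $x,y$ at one trivalent vertex and $z,w$ at the other;
\item[$\centerdot$] the circle $\Phi(x,y)$ with two outer legs;
\item[$\centerdot$] the graph $\Theta$, obtained by gluing the two legs of $\Phi$.
\end{itemize}
In $\Hd(x,y,z,w)$, gluing the legs $x,w$ gives $\Phi(y,z)$. Gluing $x,z$ gives $-\Phi(y,w)$, gluing $y,w$ gives $-\Phi(x,z)$, and gluing $x,y$ or $z,w$ gives $0$. Let $\mathcal L\subset\mathcal A$ be the subgroup generated by $\Theta$ and the $\Phi(x,y)$.

A diagram is realized by any clasper in $\Sigma\times I$ of the same shape whose leaves represent the colors and lie in disjoint horizontal slices, larger legs being higher \cite{Ha,HM}. The sign of $\omega$ is fixed so that (\ref{eq:STU}) agrees with this convention.

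\begin{theorem}[Massuyeau--Meilhan \cite{MM1,MM2}]\label{th:MM}
\
\begin{enumerate}
\item[(a)] A homology cylinder $C$ lies in $Y_2\cyl$ if and only if it acts trivially on $F/\Gamma_3F$ and its Birman--Craggs invariants vanish, i.e. $R_{\widehat C}=0$.
\item[(b)] Surgery defines an isomorphism $\mathcal A\to Y_2\cyl/Y_3$.
\item[(c)] If $C\in Y_2\cyl$ acts trivially on $F/\Gamma_4F$, then its class comes from $\mathcal L$.
\end{enumerate}
\end{theorem}

\noindent
Part (c) expresses that the second Johnson homomorphism is injective on the group $\mathcal A/\mathcal L$ of trees. From now on, we identify $\mathcal A$ with $Y_2\cyl/Y_3$.

\begin{lemma}\label{lem:cylinder}
Let $J\subset\Sigma\times I$ be a framed link whose components represent elements of $\Gamma_3F$ and whose linking matrix is unimodular. Then $C=(\Sigma\times I)_J$ is a homology cylinder acting trivially on $F/\Gamma_4F$. If the matrix is also even, with signature divisible by $16$, then $C\in Y_2\cyl$ and its class lies in $\mathcal L$.
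\end{lemma}

\begin{proof}
Let $E$ be the exterior of $J$, and let $i_\pm:F\to\pi_1(E)$ be induced by the top and bottom surfaces. The kernel $K$ of $\pi_1(E)\to F$ is normally generated by the $n$ meridians. We have $H_1(E)=i_-(H)\oplus\Z^n$, where the meridians form a basis of $\Z^n$. Hence $K/[K,\pi_1(E)]\simeq\Z^n$. The components of $J$ are null-homologous, so $i_+(x)$ and $i_-(x)$ are homologous in $E$ for all $x\in F$. Therefore
$$
i_-(x)^{-1}i_+(x)\in[K,\pi_1(E)].
$$
The $j$--th framing curve can be written $i_-(w_j)k_j$ with $w_j\in\Gamma_3F$ and $k_j\in K$. The classes of the $k_j$ in $\Z^n$ are the rows of the linking matrix, so they form a basis. Thus $C$ is a homology cylinder.

Let $K'$ be the image of $K$ in $\Pi=\pi_1(C)$. In $\Pi$ we have $k_j=i_-(w_j)^{-1}\in\Gamma_3\Pi$, so that $K'\subset\Gamma_3\Pi\cdot[K',\Pi]$. This inclusion gives first $K'\subset\Gamma_2\Pi$ and then $K'\subset\Gamma_3\Pi$. It follows that $i_+$ and $i_-$ agree modulo $\Gamma_4\Pi$.

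The closure $\widehat C$ bounds the trace of the surgery along $J$. If the linking matrix is even, then every spin structure of $\widehat C$ extends to the trace. So $R_{\widehat C}$ is constant and equal to the signature of the matrix. We conclude with Theorem \ref{th:MM}.
\end{proof}

\subsection{The Casson--Walker--Lescop invariant}

We need the following properties of $\lambda$.
\begin{itemize}
\item[(L1)] If $X$ is an integral homology sphere, then $\lambda(X)$ is its Casson invariant and $\lambda(M\sharp X)=\lambda(M)+|H_1(M)|\,\lambda(X)$ \cite{Le1}.
\item[(L2)] Let $L\subset S^3$ be a framed link whose linking matrix $B$ has $b_-(B)$ negative eigenvalues. By the global surgery formula of \cite{Le1}, the number $(-1)^{b_-(B)}\lambda(S^3_L)-\frac18\det(B)\sgn(B)$ depends polynomially on the framings.
\item[(L3)] Let $X_n$ be the result of $n$--surgery along a null-homologous knot in a rational homology sphere $X$. Let $\Delta$ be the symmetric Alexander polynomial of the knot, with $\Delta(1)=|H_1(X)|$. Then $\lambda(X_{\pm1})=\lambda(X)\pm\frac12\Delta''(1)$ and $\lambda(X_0)=\frac12\Delta''(1)-\frac1{12}|H_1(X)|$ \cite{Le1}. Consequently,
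$$
\lambda(X_0)=\tfrac12\big(\lambda(X_1)-\lambda(X_{-1})\big)-\tfrac1{12}|H_1(X)|.
$$
\item[(L4)] On rational homology spheres, $\lambda$ has degree at most $2$. This follows from Lescop's sum formula \cite{Le2}.
\end{itemize}

The next lemma is familiar to experts, and we include a proof for completeness.

\begin{lemma}\label{lem:degree}
The invariant $\lambda$ has degree at most $2$ on all closed $3$--manifolds.
\end{lemma}

\begin{proof}
Let $G_1,G_2,G_3$ be disjoint $Y$--graphs in $M=S^3_L$. We may assume that they lie in $S^3\setminus L$. Add $t\in\Z$ to every framing of $L$, and call $B_t$ the new linking matrix. For $S\subset\{1,2,3\}$, let $M_{t,S}$ be the result of surgery along this link and the $G_i$ with $i\in S$. Its linking matrix is congruent to the sum of $B_t$ and a unimodular matrix of rank $6|S|$ and signature $0$. By (L2), the function
$$
t\longmapsto(-1)^{b_-(B_t)}\sum_S(-1)^{|S|}\lambda(M_{t,S})
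$$
is a polynomial, since the signature terms cancel in the sum. By (L4), it vanishes whenever $\det B_t\neq0$. So it also vanishes at $t=0$.
\end{proof}

\subsection{Looped claspers in a closed manifold}\label{subsec:looped}

Let $M$ be a closed connected $3$--manifold. Let $\Sigma\subset M$ be a Heegaard surface of positive genus with a disk removed. Denote by $A\subset H$ and $B\subset H$ the Lagrangians spanned by the meridians of the lower and upper handlebody respectively. Thus $H_1(M)=H/(A+B)$ and $H_2(M)\simeq A\cap B$.

For $C\in\cyl$, let $M(C)$ be obtained from $M$ by replacing $\Sigma\times I$ with $C$. The homology and the spin structures of $M(C)$ are identified with those of $M$, and the functions $q$ are preserved. We write $M(C)\approx M(C')$ if there is a $Y_3$--equivalence compatible with these identifications. This is the case when $C$ and $C'$ are $Y_3$--equivalent.

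\begin{proposition}\label{prop:looped}
If the class of $C\in Y_2\cyl$ lies in $\mathcal L$ and if $\lambda(M(C))=\lambda(M)$, then $M(C)\approx M$.
\end{proposition}

\begin{proof}
Consider the subgroup
$$
\mathcal P=\{u\in\mathcal A\ :\ M(u+v)\approx M(v)\text{ for all }v\in\mathcal A\},
$$
and write $\equiv$ for congruence modulo $\mathcal P$. By Lemma \ref{lem:degree} and (C3), the map $\delta_M:\mathcal A\to\Q$ defined by $\delta_M(u)=\lambda(M(u))-\lambda(M)$ is a homomorphism which vanishes on $\mathcal P$. We must show that $\delta_M$ is injective on $\mathcal L/(\mathcal L\cap\mathcal P)$. Surgery along $\Theta$ is the connected sum with a homology sphere of Casson invariant $\pm2$ \cite{Ha,MM2}. So (L1) gives
\begin{equation}\label{eq:theta}
\delta_M(\Theta)=2\varepsilon\,|H_1(M)|
\end{equation}
for some universal sign $\varepsilon$.

A diagram whose largest leg is colored by $B$ belongs to $\mathcal P$. Indeed, by multilinearity, we can assume that the corresponding leaf is a meridian of the upper handlebody, with the surface framing, lying above the rest of the clasper. Stack this clasper on top of a cylinder representing $v$. The leaf then bounds a disk as in (C1). In the same way, a diagram whose smallest leg is colored by $A$ belongs to $\mathcal P$.

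Using (\ref{eq:STU}) to move a leg $b\in B$ to the top, or a leg $a\in A$ to the bottom, we get
\begin{align}
\Phi(b,y)&\equiv\omega(b,y)\,\Theta,\label{eq:r0}\\
\Hd(b,y,z,w)&\equiv\omega(b,w)\,\Phi(y,z)-\omega(b,z)\,\Phi(y,w),\label{eq:r1}\\
\Hd(x,y,z,a)&\equiv\omega(x,a)\,\Phi(y,z)-\omega(y,a)\,\Phi(x,z)\label{eq:r2}
\end{align}
for all $x,y,z,w\in H$.

\smallskip
\emph{Case $b_1(M)=0$.} Let $n$ be the exponent of $H_1(M)$. The map $B\to H/A$ is injective with cokernel $H_1(M)$. By the theory of elementary divisors, there are $x\in H$, $a\in A$ and a primitive $b\in B$ such that $nx=a+b$. Choose $z\in H$ with $\omega(b,z)=1$.

Let $y,w\in H$ be arbitrary, and write $nw=a'+b'$ with $a'\in A$ and $b'\in B$. Putting the factor $n$ on the first leg, and then on the last one, we obtain
$$
\Hd(b,y,z,w)\equiv n\,\Hd(x,y,z,w)\equiv\Hd(x,y,z,a').
$$
Since $A$ and $B$ are isotropic, we have $n\,\omega(b,w)=\omega(b,a')=n\,\omega(x,a')$. So the terms $\Phi(y,z)$ in (\ref{eq:r1}) and (\ref{eq:r2}) cancel, and there remains
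$$
\Phi(y,w)\equiv\omega(y,a')\,\Phi(x,z).
$$
Also $\Theta\equiv\Phi(b,z)\equiv n\,\Phi(x,z)$ by (\ref{eq:r0}). Hence $\mathcal L/(\mathcal L\cap\mathcal P)$ is generated by $\Phi(x,z)$. By (\ref{eq:theta}), $\delta_M$ is not zero on this generator, so it is injective.

\smallskip
\emph{Case $b_1(M)\geq1$.} The subgroup $A\cap B$ is a nonzero direct summand of $H$. Choose $b\in A\cap B$ and $z\in H$ with $\omega(b,z)=1$. The left-hand sides of (\ref{eq:r0}) and (\ref{eq:r1}) are in $\mathcal P$, because $b\in A$. So $\Theta\equiv0$, which makes $\Phi$ symmetric modulo $\mathcal P$, and $\Phi(y,w)\equiv\omega(b,w)\,\Phi(y,z)$. Applying this twice, we get
\begin{equation}\label{eq:rank}
\Phi(y,w)\equiv\omega(b,y)\,\omega(b,w)\,\Phi(z,z).
\end{equation}
Thus $\mathcal L/(\mathcal L\cap\mathcal P)$ is generated by $\Phi(z,z)$.

If $b_1(M)\geq2$, choose two such pairs $(b,z)$ and $(b',z')$ with $\omega(b',z)=0$. Formula (\ref{eq:rank}) for $(b',z')$ gives $\Phi(z,z)\equiv0$, and we are done.

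If $b_1(M)=1$, it remains to see that $\delta_M(\Phi(z,z))\neq0$. Represent $z$ by a simple closed curve $\gamma$ on a copy of $\Sigma$ lying just above $\Sigma\times I$. This knot has intersection number $\pm1$ with a generator of $H_2(M)$, so its meridian is null-homologous in its exterior. Surgery along $\gamma$ with the surface framing therefore gives a rational homology sphere $X$, whose first homology group has order $t=|\Tors H_1(M)|$. The dual knot is null-homologous in $X$, and $M=X_0$ in the notation of (L3).

The manifolds $X_1$ and $X_{-1}$ are obtained by changing the surface framing of $\gamma$ by $\pm1$. Equivalently, they are obtained by regluing the upper handlebody with a Dehn twist along $\gamma$ or its inverse. Call them $M_+$ and $M_-$, in such a way that the upper Lagrangian of $M_\pm$ contains $b\pm z$. The lower Lagrangian is still $A$. This description is unchanged when a homology cylinder is inserted along $\Sigma$, so (L3) gives
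$$
\delta_M=\pm\tfrac12\,(\delta_{M_+}-\delta_{M_-}).
$$
In $M_\pm$ we have $\Phi(z,b\pm z)\equiv0$ and $\Phi(z,b)=\Phi(b,z)-\Theta\equiv-\Theta$. Hence $\Phi(z,z)\equiv\pm\Theta$ there, and $\delta_{M_\pm}(\Phi(z,z))=\pm2\varepsilon t$ by (\ref{eq:theta}). We conclude that $|\delta_M(\Phi(z,z))|=2t\neq0$.
\end{proof}

\section{Nilpotent bordism class of a spin three--manifold}\label{sec:bordism}

In this section, $N$ is a finitely generated nilpotent group of class at most $2$, and $Z=\Gamma_2N$. A \emph{marking} of a closed connected $3$--manifold $M$ is a map $f:M\to BN$ inducing an isomorphism $N(M)\to N$. When markings are understood, $[M,s]$ denotes the class in $\Omega_3(N)$ itself.

\subsection{Tori in spin bordism}

Since $Z$ is central, the multiplication $Z\times N\to N$ is a homomorphism. It makes $\Omega_*(N)$ a module over $\Omega_*(Z)$, and $H_*(N)$ a module over $H_*(Z)$. Let $\cl{x}$ be the class of the bounding spin circle mapped to a group element $x$. It is additive in $x$, and every element of $\Omega_1(N)$ is of the form $\cl x$ or $\cl x+\eta$. The group $T(N)$ is generated by the products $\cl z\cl{z'}\xi$ with $z,z'\in Z$ and $\xi\in\Omega_1(N)$. We also set
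$$
U(N)=T(N)+\eta^2\,\Omega_1(N).
$$
Both subgroups are functorial in $N$.

On a torus which is the product of two bounding circles, the antidiagonal circle is nonbounding. Changing the basis of the torus, we get
\begin{equation}\label{eq:square}
\cl z\cl z=\eta\,\cl z\qquad(z\in Z).
\end{equation}

\begin{lemma}\label{lem:free}
Let $\widetilde N$ be a finitely generated free nilpotent group of class $2$. Any element of $\Omega_3(\widetilde N)$ which vanishes in $\overline H_3(\widetilde N)$ belongs to $U(\widetilde N)$.
\end{lemma}

\begin{proof}
Subtracting an element of $T(\widetilde N)$, we can assume that it vanishes in $H_3(\widetilde N)$. In the Atiyah--Hirzebruch spectral sequence, the kernel of $\Omega_3(\widetilde N)\to H_3(\widetilde N)$ is built from quotients of $H_2(\widetilde N;\Z_2)$ and $H_1(\widetilde N;\Z_2)$. As $H_1(\widetilde N)$ is torsion free, the reduction $H_2(\widetilde N)\to H_2(\widetilde N;\Z_2)$ is onto. So this kernel is $\eta\,\Omega_2(\widetilde N)$.

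By Hopf's formula, $H_2(\widetilde N)$ is generated by the tori $z\cdot x$ with $z\in\Gamma_2\widetilde N$ and $x\in\widetilde N$. Hence $\Omega_2(\widetilde N)$ is generated by the $\cl z\cl x$ and by $\eta\,\Omega_1(\widetilde N)$. Finally, $\eta\cl z\cl x$ lies in $T(\widetilde N)$ by (\ref{eq:square}).
\end{proof}

\subsection{Variation under surgery}

\begin{lemma}\label{lem:variation}
Let $(M,s)$ be a spin manifold with a marking $f$, and let $G\subset M$ be a clasper of degree $3$. The restriction of $f$ to the exterior of $G$ extends to a marking of $M_G$, and
$$
[M_G,s_G]-[M,s]\in T(N).
$$
Conversely, every element of $T(N)$ is the variation produced by some finite sequence of such surgeries.
\end{lemma}

\begin{proof}
Replace $G$ with the $Y$--graph given by (C2). Let $V$ be a regular neighborhood of this $Y$--graph, let $E$ be its exterior, and let $V'$ be the handlebody which replaces $V$. As in \cite[\S 3.2]{Ma2}, the union $V'\cup-V$ is a $3$--torus. More precisely, it is obtained by $0$--surgery along the Borromean rings, and the leaves $K_0,K_1,K_2$ are the $0$--framed meridians. So the leaves are the coordinate circles of the torus, with their product framings. Both $\pi_1(V)$ and $\pi_1(V')$ map to the fundamental group of the torus by Abelianization.

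The image of $H_1(V)$ in $H_1(M)$ is cyclic, so the image of $\pi_1(V)$ in $N$ is Abelian. Hence $f|_V$ extends to the torus, and $f|_E$ extends to $M_G$. This gives a homomorphism $N(M_G)\to N(M)$. Exchanging $V$ and $V'$, we get a homomorphism in the other direction. They are mutually inverse, because they are compatible with the surjections from $\pi_1(E)$.

By cutting and pasting, $[M_G,s_G]-[M,s]$ is the class of the torus. The leaves $K_1$ and $K_2$ are framed by surfaces which they bound, so their spin structures are bounding. The class of the torus is thus $\pm\cl{z_1}\cl{z_2}\xi$, where $z_i\in Z$ is represented by $K_i$ and where $\xi\in\Omega_1(N)$ is the class of the framed knot $K_0$.

We are free to choose the five leaves of the tree and their framings. So any $\xi$ and any commutators $z_1,z_2$ occur. Inverting $z_1$ changes the sign, and such products generate $T(N)$.
\end{proof}

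\subsection{From bordisms to homology cylinders}

The first half of the next proof follows the method of \cite{CGO}.

\begin{lemma}\label{lem:bordism}
Let $f$ and $f'$ be markings of $M$ and $M'$ such that $f_*[M]=f'_*[M']$ in $H_3(N)$, and let $\Sigma\subset M$ be as in \S\ref{subsec:looped}. Then $M'\cong M(C)$ with $C=(\Sigma\times I)_J$, where the framed link $J$ has components in $\Gamma_3F$ and a unimodular linking matrix. The markings extend together to the trace of the surgery.

If moreover $[M,s]=[M',s']$ in $\Omega_3(N)$, we can require that $s'$ corresponds to $s$ and that the linking matrix is even, with signature $R_{M'}(s')-R_M(s)$ modulo $16$.
\end{lemma}

\begin{proof}
Oriented bordism and homology agree in degree $3$. So there is a connected bordism $W$ over $BN$ from $M$ to $M'$, and we take it to be spin in the second case. Decompose $W$ relative to $M$ with handles of index $1$, $2$ and $3$.

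Since $\pi_1(M)\to N$ is onto, the core of each $1$--handle can be closed up by an arc in $M$ to a loop which is null-homotopic in $BN$. Surgery on $W$ along this loop trades the $1$--handle for a $2$--handle, and the map to $BN$ extends. For one of the two framings, the spin structure extends too. The $3$--handles are $1$--handles relative to $M'$ and are traded in the same way.

Now $W$ is the trace of the surgery along a framed link $J\subset M$ whose components lie in $\Gamma_3\pi_1(M)$. These components are null-homologous, so $H_1(M')$ is the direct sum of $H_1(M)$ and the cokernel of the linking matrix. As $H_1(M')\simeq H_1(M)$, the matrix is unimodular. Its signature is that of $W$. If $W$ is spin, then the matrix is even, and its signature is $R_{M'}(s')-R_M(s)$ modulo $16$.

The exterior of $\Sigma\times I$ in $M$ is a handlebody, so $J$ can be isotoped into $\Sigma\times I$. The map $F\to\pi_1(M)$ is onto, and its kernel is normally generated by the boundaries of meridian disks of that handlebody. Therefore each component of $J$ is the product of an element of $\Gamma_3F$ with conjugates of such boundaries and their inverses. Sliding the component over the corresponding disks is an isotopy of $J$ in $M$, and it removes these factors.

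Finally, $W$ is a product outside $\Sigma\times I$. So $s$ and $s'$ agree there in the spin case, which means that they correspond.
\end{proof}

\subsection{From spin bordism to homology}

The goal of this subsection is the implication $(3)\Rightarrow(2)$ of Theorem \ref{th:spin}. We start with a relation in $\Omega_3(N)$.

\begin{lemma}\label{lem:surface}
Assume that the image of $\xi\in\Omega_2(N)$ in $H_2(N_\ab)=\Lambda^2N_\ab$ is divisible by $2$. Then $\eta\,\xi\equiv\cl z\,\xi$ modulo $U(N)$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Choose a surjection $\widetilde N\to N$, where $\widetilde N$ is finitely generated and free nilpotent of class $2$. Represent $\xi$ by a connected spin surface $S$, and let $P$ be $S$ minus a disk. The map $P\to BN$ lifts to $B\widetilde N$. The curve $\partial P$ represents an element $c$ of $\Gamma_2\widetilde N=\Lambda^2\widetilde N_\ab$, whose image in $\Lambda^2N_\ab$ is that of $\xi$.

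By hypothesis, $c$ is a square up to commutators $[x,k]^{\pm1}$ with $x\in\widetilde N$ and $k\in\ker(\widetilde N\to N)$. Add to $S$ a handle carrying $x$ and $k$, with the bounding spin structure on the circle $k$. This does not change $\xi$. So we may assume that $c=\zeta^2$ with $\zeta\in\Gamma_2\widetilde N$. Let $z\in Z$ be the image of $\zeta$, and let $Q$ be a spin surface over $B\widetilde N$ with one boundary circle, representing $\zeta$.

Take for $B\widetilde N$ the nilmanifold of $\widetilde N$. The central element $\zeta$ defines an action of $S^1$ on it. Let $O$ be the orbit of the base point $*$. We arrange that $\partial P$ is mapped by $u\mapsto u^2\cdot*$ and $\partial Q$ by $u\mapsto u\cdot*$. We now define two closed spin $3$--manifolds over $B\widetilde N$.
\begin{itemize}
\item[$\centerdot$] Map $P\times S^1$ by $(p,u)\mapsto u^2\cdot p$, with the nonbounding structure on $S^1$. The boundary slope $[\partial P]-[S^1]$ is bounding and null-homotopic in $O$. Let $X_1$ be the Dehn filling along this slope, the solid torus being mapped into $O$.
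\item[$\centerdot$] Map $P\times S^1$ by $(p,u)\mapsto u\cdot p$ and $Q\times S^1$ by $(q,u)\mapsto u^2\cdot q$, with the bounding structure on both circles. Let $X_2$ be obtained by gluing the two boundary tori, with their factors exchanged.
\end{itemize}
In $H_3(B\widetilde N,O)\simeq H_3(\widetilde N)$ we have $[X_1]=2[P]\cdot\zeta$ and $[X_2]=[P]\cdot\zeta+2[Q]\cdot\zeta$, so that
$$
[X_1]-[X_2]=([P]-2[Q])\cdot\zeta .
$$
The class $[P]-2[Q]$ has zero boundary in $H_1(O)$. So it comes from $H_2(\widetilde N)$, and it is a sum of tori $z'\cdot x$ with $z'\in\Gamma_2\widetilde N$. Hence $[X_1]-[X_2]$ vanishes in $\overline H_3(\widetilde N)$. By Lemma \ref{lem:free}, the spin bordism classes of $X_1$ and $X_2$ agree modulo $U(\widetilde N)$.

Now push forward to $N$, where $c$ becomes trivial. The manifold $X_1$ and the product $S\times S^1$ representing $\eta\,\xi$ are two fillings of $P\times S^1$. By cutting and pasting, their difference is the union of the two solid tori. This is $S^3$, so $[X_1]=\eta\,\xi$. In the same way, $[X_2]-\cl z\,\xi$ is the class of $(Q\times S^1)\cup(\partial Q\times D^2)=\partial(Q\times D^2)$. The second factor of $Q\times S^1$ is bounding and maps to $c=1$, so this class is zero.
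\end{proof}

\begin{proposition}\label{prop:homology}
Assume that $\psi:N(M)\to N(M')$ satisfies the three conditions listed in Theorem \ref{th:spin}$(3)$. Then there is an automorphism $\theta$ of $N(M')$, inducing the identity of $H_1(M')$, such that $(\theta\psi)_*[M,s]=[M',s']$ in $\overline\Omega_3(N(M'))$.
\end{proposition}

\begin{proof}
Set $N=N(M')$ and use $\psi$ to mark $M$. For $y\in H^1(N;\Z_2)$, define a homomorphism $r_y:\Omega_3(N)\to\Z_{16}$ by
$$
r_y[X,t,h]=R_X(t+h^*y)-R_X(t).
$$
It is well defined because, across a bordism, both terms change by the signature. The product of a spin surface $(S,t)$ with the nonbounding circle has Rochlin invariant $8\Arf(S,t)$, and its product with the bounding circle has Rochlin invariant $0$. Therefore
\begin{equation}\label{eq:ry}
\begin{gathered}
r_y(T(N))=0,\qquad r_y(\eta^2\cl x)=8\,y(x),\\
r_y(\eta[S,t])=8\big(\Arf(S,t+y)-\Arf(S,t)\big).
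\end{gathered}
\end{equation}
By hypothesis, $r_y[M,s]=r_y[M',s']$ for all $y$.

By Lemma \ref{lem:variation}, we may assume that $M$ and $M'$ have the same class in $H_3(N)$. Write $M'=M(C)$ as in Lemma \ref{lem:bordism}, and let $s''$ be the spin structure of $M'$ corresponding to $s$. By cutting and pasting, $[M',s'']-[M,s]$ is the class of $\widehat C$. This manifold bounds the trace of the surgery along $J\subset\Sigma\times I$, and the map from this trace to $BN$ factors through $B(F/\Gamma_3F)$. So Lemma \ref{lem:free} gives
\begin{equation}\label{eq:modU}
[M',s'']\equiv[M,s]\mod U(N).
\end{equation}

We have $q_{M',s''}=q_{M',s'}$. The difference of these two functions is the restriction of $\frac12(s'-s'')$ to $\Tors H_1(M')$. Hence $s'-s''$ is the reduction of an integral class $a:N\to\Z$. Let $S\subset M'$ be a surface dual to $a$, with the spin structure induced by $s''$. For $z\in Z$, the formula $\theta_z(g)=g\,z^{a(g)}$ defines an automorphism of $N$ which is the identity on $N_\ab$. We claim that
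\begin{equation}\label{eq:twist}
[M',s']=[M',s'']+\eta\,[S],\qquad(\theta_z)_*[M',s'']=[M',s'']+\cl z[S].
\end{equation}
Indeed, use $a$ and the marking to map $M'$ to $S^1\times BN$. In $\Omega_3^{\rm Spin}(S^1\times BN)\simeq\Omega_3(N)\oplus\Omega_2(N)$, the class of $(M',s'')$ is the sum of $[M',s'']$ and the product of $S$ with the bounding circle. Twisting the spin structures by the generator of $H^1(S^1;\Z_2)$ and projecting to $BN$ gives the first identity. Applying the homomorphism $\Z\times N\to N$, $(k,g)\mapsto z^kg$, gives the second one.

By (\ref{eq:ry}), (\ref{eq:modU}) and (\ref{eq:twist}), the function $y\mapsto r_y(\eta[S])$ is linear in $y$. The bilinear form associated to the quadratic function $y\mapsto\Arf(S,s''+y)$ is the cup product of $S$. So $\langle y\cup y',[S]\rangle=0$ for all $y,y'\in H^1(N;\Z_2)$. This means that the image of $[S]$ in $\Lambda^2N_\ab$ is divisible by $2$.

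Lemma \ref{lem:surface} now provides $z$ with $\eta[S]\equiv\cl z[S]$ modulo $U(N)$. Set $\theta=\theta_z$. By (\ref{eq:modU}) and (\ref{eq:twist}), there is an $x\in N$ such that
$$
[M',s']-\theta_*[M,s]\equiv\eta^2\cl x\mod T(N).
$$
Every $r_y$ vanishes on the left-hand side, since $r_y\circ\theta_*=r_y$. So $y(x)=0$ for all $y$, and $x$ is divisible by $2$ in $N_\ab$. Thus $\eta^2\cl x=0$.
\end{proof}

\section{The $Y_3$--equivalence for three--manifolds with spin or complex spin structure}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:spin}}

Assume $(1)$ and fix a $Y_3$--equivalence. It preserves $\lambda$ by Lemma \ref{lem:degree} and (C3), and it preserves $q$ and $R$ by \S\ref{subsec:claspers}. By Lemma \ref{lem:variation}, the isomorphism that it induces in homology lifts to an isomorphism $\psi:N(M)\to N(M')$ with $\psi_*[M,s]=[M',s']$ in $\overline\Omega_3(N(M'))$. So $\psi$ satisfies both $(2)$ and $(3)$.

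Proposition \ref{prop:homology} shows that $(3)$ implies $(2)$, with the same $\psi_1$.

Assume now $(2)$, and mark both manifolds with $N=N(M')$ by means of $\psi$. By Lemma \ref{lem:variation}, after some surgeries of degree $3$ on $M$, we have $[M,s]=[M',s']$ in $\Omega_3(N)$ itself. These surgeries change neither $R_M(s)$ nor $\lambda(M)$. By Lemma \ref{lem:bordism}, we can write $M'=M(C)$ in such a way that $s'$ corresponds to $s$ and that the identification in homology is $\psi_1$. Here $C$ is obtained by surgery along a link with components in $\Gamma_3F$, whose linking matrix is even and unimodular with signature divisible by $16$. By Lemma \ref{lem:cylinder}, $C$ belongs to $Y_2\cyl$ and its class lies in $\mathcal L$. Since $\lambda(M(C))=\lambda(M)$, Proposition \ref{prop:looped} gives $M(C)\approx M$. This is a $Y_3$--equivalence from $(M,s)$ to $(M',s')$ which induces $\psi_1$. \qed

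\subsection{Proof of Theorem \ref{th:spinc}}

We use two results of \cite{DM}. First, a $Y^c_1$--equivalence from $(M,\sigma)$ to $(M',\sigma')$ inducing $\psi_1$ in homology satisfies $\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\psi_1^\sharp$ \cite[\S 3.3]{DM}. Second, the map $\sigma'\mapsto\phi_{M',\sigma'}$ is injective \cite[Theorem 1]{DM}.

Assume $(1)$. Choose any spin structure $s$ on $M$, and transport it to $s'$ along a $Y_3^c$--equivalence. Then $(2)$ and $(3)$ follow from Theorem \ref{th:spin} and the first result.

Conversely, assume $(2)$ or $(3)$. Theorem \ref{th:spin} gives a $Y_3$--equivalence from $M$ to $M'$ which induces $\psi_1$. It transports $\sigma$ to some \spinc--structure $\sigma''$ on $M'$, and
$$
\phi_{M',\sigma''}=\phi_{M,\sigma}\circ\psi_1^\sharp=\phi_{M',\sigma'}.
$$
By the second result, $\sigma''=\sigma'$. \qed

\subsection{Applications and problems}

\subsubsection{Cyclic first homology group}

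\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
The conditions are necessary by Theorem \ref{th:spinc}. Assume that they hold. Since $\Lambda^2H_1(M)=0$, we have $N(M)=H_1(M)$, and the same is true for $M'$. By \cite[Corollary 2]{DM}, there is a $Y_1^c$--equivalence from $(M,\sigma)$ to $(M',\sigma')$. Let $\psi$ be the isomorphism that it induces in homology. It preserves $\phi$, and it preserves $q$ for the unique spin structures.

Because $H_1(M)$ is cyclic, the cut and paste argument of Lemma \ref{lem:variation} applies to every $Y$--graph. So each $Y$--surgery changes the fundamental class in $H_3(H_1(M))$ by the class of a $3$--torus. That class is zero, since a homomorphism from $\Z^3$ to a cyclic group factors through $\Z$. Thus $\psi_*[M]=[M']$.

Finally, the Rochlin invariant of a $\Z_2$--homology sphere is determined by $\lambda$ and the order of $H_1$ \cite{Wa}. Statement $(3)$ of Theorem \ref{th:spinc} is therefore satisfied.
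\end{proof}

\begin{example}
The lens spaces $L(25,4)$ and $L(25,9)$ are not diffeomorphic. Their linking pairings are isomorphic, because $4\cdot9$ is a square. They have the same $\lambda$, because the Dedekind sums $s(4,25)$ and $s(9,25)$ are both equal to $4/25$. So every \spinc--structure on the first one is $Y_3^c$--equivalent to some \spinc--structure on the second one.
\end{example}

\subsubsection{The $J_3$--equivalence relation}

\begin{proof}[Proof of Corollary \ref{cor:J3}]
Let $X(n)$ be an integral homology sphere with Casson invariant $n$. Its $Y_3$--class depends only on $n$ \cite{Ha}. Let $h$ be a diffeomorphism of a surface $S$ acting trivially on $\pi_1(S)/\Gamma_4\pi_1(S)$. By \cite[Theorems A and C]{MM2}, the mapping cylinder of $h$ is $Y_3$--equivalent to $(S\times I)\sharp X(n)$ for some $n$. Conversely, $Y_3$--equivalence implies $J_3$--equivalence, and $X(n)$ is $J_3$--equivalent to $S^3$ \cite{Pi}.

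Hence $M'$ is $J_3$--equivalent to $M$ if and only if it is $Y_3$--equivalent to $M\sharp X(n)$ for some $n$. This connected sum preserves $N(M)$ and $[M,s]$. It adds $8n$ to $R_M(s)$ and $n|H_1(M)|$ to $\lambda(M)$. We conclude with Theorem \ref{th:spin}.
\end{proof}

\subsubsection{The role of the two additional invariants}

\begin{example}
Let $X$ be an integral homology sphere whose Casson invariant is even and not zero. Then $M\sharp X$ is $Y_2^c$--equivalent to $M$ for any \spinc--structure. By Theorem \ref{th:spinc} and (L1), it is $Y_3^c$--equivalent to $M$ if and only if $b_1(M)>0$.
\end{example}

\begin{example}
Let $M$ be the connected sum of four copies of $S^1\times S^2$. Let $M'$ be obtained by surgery along a tree of degree $2$ whose leaves are the four circle factors. These manifolds are $Y_2$--equivalent, and $\lambda$ vanishes on both because $b_1>3$ \cite{Le1}. Now $M'$ is the $0$--surgery along a link with a nontrivial Milnor invariant of length $4$, so $\pi_1(M')/\Gamma_4\pi_1(M')$ is not free nilpotent. Since $Y_3$--equivalence preserves this quotient (see \cite{MM2,Ma3}), $M$ and $M'$ are not $Y_3$--equivalent. So the condition on $\overline H_3$ cannot be dropped.
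\end{example}

We have characterized the $Y_3$--equivalence, but we have not determined the range of the invariants.

\begin{problem}
Given $N$, find which classes of $\overline\Omega_3(N)$, together with which values of $R$ and $\lambda$, are realized by marked spin manifolds.
\end{problem}

\begin{problem}
Starting from the description of $Y_3\cyl/Y_4$ in \cite{FMS}, find the analogue of Proposition \ref{prop:looped} in degree $3$, and characterize the $Y_4^c$--equivalence.
\end{problem}

\begin{thebibliography}{MM2}

\bibitem[CGO]{CGO} T. Cochran, A. Gerges, K. Orr, \emph{Dehn surgery equivalence relations on $3$--manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001); arXiv:math/9809163.

\bibitem[DM]{DM} F. Deloup, G. Massuyeau, \emph{Quadratic functions and complex spin structures on three--manifolds}, Topology 44 (2005); arXiv:math/0207188.

\bibitem[FMS]{FMS} Q. Faes, G. Massuyeau, M. Sato, \emph{On the Sp-structure of the torsion of the Lie algebra of homology cylinders}, arXiv:2609.26409.

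\bibitem[Ga]{Ga} S. Garoufalidis, \emph{The mystery of the brane relation}, J. Knot Theory Ramifications 11 (2002); arXiv:math/0006045.

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov, M. Polyak, \emph{Calculus of clovers and finite type invariants of $3$--manifolds}, Geom. Topol. 5 (2001), 75--108.

\bibitem[Go]{Go} M. Goussarov, \emph{Finite type invariants and $n$--equivalence of $3$--manifolds}, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 517--522.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[HM]{HM} K. Habiro, G. Massuyeau, \emph{Symplectic Jacobi diagrams and the Lie algebra of homology cylinders}, J. Topol. 2 (2009); arXiv:0712.0093.

\bibitem[He]{He} A. Heap, \emph{Bordism invariants of the mapping class group}, Topology 45 (2006); arXiv:math/0502587.

\bibitem[Le1]{Le1} C. Lescop, \emph{Global surgery formula for the Casson--Walker invariant}, Ann. of Math. Stud. 140, Princeton Univ. Press, 1996.

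\bibitem[Le2]{Le2} C. Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. 133 (1998).

\bibitem[Ma1]{Ma1} G. Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc. 355 (2003); arXiv:math/0104065.

\bibitem[Ma2]{Ma2} G. Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov--Habiro theory of three--manifolds}, Algebr. Geom. Topol. 3 (2003), 1139--1166.

\bibitem[Ma3]{Ma3} G. Massuyeau, \emph{Surgery equivalence relations for $3$--manifolds}, Winter Braids Lect. Notes 8 (2021), Course I; arXiv:2301.12428.

\bibitem[MM1]{MM1} G. Massuyeau, J.-B. Meilhan, \emph{Characterization of $Y_2$--equivalence for homology cylinders}, J. Knot Theory Ramifications 12 (2003); arXiv:math/0203179.

\bibitem[MM2]{MM2} G. Massuyeau, J.-B. Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013), 5431--5502.

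\bibitem[Mat]{Mat} S. Matveev, \emph{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Math. Notes 42 (1987).

\bibitem[Oh]{Oh} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and $3$--manifolds}, Geom. Topol. Monogr. 4; arXiv:math/0406190.

\bibitem[Pi]{Pi} W. Pitsch, \emph{Integral homology $3$--spheres and the Johnson filtration}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Wa]{Wa} K. Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Stud. 126, Princeton Univ. Press, 1992.

\end{thebibliography}

\end{document}
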